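\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}[subsubsection]{Main Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\corref}[1]{Corollary~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\bA}{{\mathbf A}}
\nc{\bC}{{\mathbf C}}
\nc{\bD}{{\mathbf D}}
\nc{\bH}{{\mathbf H}}
\nc{\one}{{\mathbf 1}}
\nc{\sG}{{\mathsf G}}
\nc{\sfe}{{\mathsf e}}
\nc{\CO}{{\mathcal O}}
\nc{\CY}{{\mathcal Y}}
\nc{\fn}{{\mathfrak n}}
\nc{\fr}{{\on{fr}}}
\nc{\Hom}{\on{Hom}}
\nc{\End}{\on{End}}
\nc{\CHom}{{\mathcal H}om}
\nc{\CEnd}{{\mathcal E}nd}
\nc{\Maps}{\on{Maps}}
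\nc{\Rep}{\on{Rep}}
\nc{\Vect}{\on{Vect}}
\nc{\QCoh}{\on{QCoh}}
\nc{\qLisse}{\on{QLisse}}
\nc{\LocSys}{\on{LocSys}}
\nc{\DGCat}{\on{DGCat}}
\nc{\fSet}{\on{fSet}}
\nc{\Irr}{\on{Irr}}
\nc{\Spec}{\on{Spec}}
\nc{\Id}{\on{Id}}
\renewcommand{\mod}{{\on{-mod}}}

\begin{document}

\title[A direct proof of the spectral decomposition]{A direct proof of the spectral decomposition over the stack of local systems with restricted variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the spectral decomposition theorem of Arinkin, Gaitsgory, Kazhdan, Raskin, Rozenblyum and Varshavsky. The argument is the same in the Betti, de Rham and $\ell$-adic contexts, and it assumes nothing about the geometry of the stack of local systems with restricted variation. It also applies to non-complete curves and, more generally, to every compactly generated gentle Tannakian category.
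\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

\ssec{Starting point}

\sssec{}

Let $X$ be a smooth connected curve over an algebraically closed field, and let $\sG$ be an affine algebraic group over the field of coefficients. In \cite{AGKRRV}, D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky attach to these data a prestack $\LocSys^{\on{restr}}_\sG(X)$, which exists in the Betti, de Rham and $\ell$-adic contexts alike.

\medskip

The first of their two main results is the Spectral Decomposition theorem, \cite[Theorem 8.1.4]{AGKRRV}. For $X$ complete, it identifies actions of $\QCoh(\LocSys^{\on{restr}}_\sG(X))$ on a DG category $\bC$ with systems of monoidal functors
$$\Rep(\sG)^{\otimes I}\to \End(\bC)\otimes \qLisse(X)^{\otimes I},$$
natural in the finite set $I$. The spectral action on automorphic sheaves with nilpotent singular support, \cite[Theorem 14.3.2]{AGKRRV}, is the result of applying this theorem to the Hecke functors.

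\sssec{}

The proof in {\it loc.~cit.} is a comparison with topology. It starts from the analogous theorem for the Betti moduli stack, and realizes the restricted stack inside it as a union of formal completions. This step rests on deformation theory, on ind-representability, on a uniformization by parabolic subgroups and on a theorem of Richardson. The de Rham case is then reached by the Riemann--Hilbert correspondence, and the $\ell$-adic case by lifting $X$ to characteristic zero and specializing its fundamental group.

\medskip

The authors point out that this route does not extend to non-complete curves. They conjecture that $\qLisse(X)$ can be replaced by any dualizable \emph{gentle Tannakian category}, see \cite[Sect. 0.6 and Conjecture 8.3.6]{AGKRRV}.

\ssec{Summary}

\sssec{}

We prove the Spectral Decomposition theorem without any of the ingredients just listed. From \cite{AGKRRV} we take only definitions. About $X$ we use only standard facts on the cohomology of a curve and the simple connectedness of ${\mathbb P}^1$. The rest is homological algebra, together with the fact that a nil algebra of $r\times r$ matrices has vanishing $r$-th power.

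\medskip

The result, \thmref{t:main}, covers every affine algebraic group $\sG$ and every smooth connected curve, complete or not. It also proves the above conjecture for all compactly generated categories. We do not treat the conjecture for categories that are merely dualizable. Nor do we treat the second main result of \cite{AGKRRV}, the Hecke characterization of nilpotent singular support, which is a statement of a different nature.

\sssec{}

Here is the idea. Write $\bH$ for $\qLisse(X)$. For formal reasons there is a universal symmetric monoidal category $\bD^\fr$ equipped with a symmetric monoidal functor $\Rep(\sG)\to \bD^\fr\otimes \bH$ trivialized at a point of $X$. The theorem would be almost a tautology if $\bD^\fr$ were the category of modules over a connective ring. In general it is not, because its unit is not compact.

\medskip

For instance, if $\sG={\mathbb G}_m$ and $\bH$ is replaced by $\Rep({\mathbb G}_a)$, then $\bD^\fr$ is the category of $\sfe[t]$-modules supported at $t=0$. However, imposing the equation $t=0$ does produce a category of modules, and this operation kills no non-zero object. We will see that the general case behaves in the same way.

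\ssec{Some antecedents}

\sssec{}

The Betti form of the spectral action is due to D.~Nadler and Z.~Yun \cite{NY}, building on \cite{BFN}. It was recast in \cite{GKRV}, and a local analog appears in \cite{FS}. The spectral action is also the subject of \cite[Sect. 5]{Sch}; we have not compared our argument with the treatment given there.

\sssec{}

Several of our ideas come from \cite{AGKRRV} itself. \lemref{l:cohom} and the plan of its proof are those of \cite[Sects. 8.2 and B.3]{AGKRRV}. \propref{p:curves} is obtained by a different argument in \cite[Appendix E]{AGKRRV}. Our affine schemes $\CY_\Sigma$ are substitutes for the fibers over the coarse moduli space studied in \cite[Sects. 5--7]{AGKRRV}.

\medskip

Most importantly, the device of replacing a category by modules over the connective cover of the endomorphisms of its unit appears in \cite[Sect. 10]{AGKRRV}. It is applied there to Lie algebras and to homotopy types, where it works unconditionally. What we add is that for lisse sheaves it works after imposing finitely many equations, and that this is enough.

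\sssec{}

\propref{p:embed} is an instance of derived Morita theory, as in \cite{Ke}. It is close to a theorem of L.~Positselski \cite{Po} on comodules over a conilpotent coalgebra with finite-dimensional Ext groups. The detection of torsion objects by Koszul complexes is classical, see \cite{DG}. The last step of \secref{ss:end} is a descendability argument in the sense of \cite{Ma}.

\ssec{Contents}

In \secref{s:statement} we state the theorem. In \secref{s:modules} we embed $\bH$ into modules over an algebra, and attach finitely many operators on the fiber functor to each finite set $\Sigma$ of irreducible objects. In \secref{s:descent} we show that a functor $\Rep(\sG)\to \bA\otimes \bH$ is defined over a connective ring once suitable equations in these operators hold. In \secref{s:Koszul} we show that the Koszul algebras of these equations are jointly conservative. \secref{s:proof} combines the two facts.

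\ssec{Notations and conventions}

\sssec{}

The field of coefficients $\sfe$ is algebraically closed of characteristic $0$. DG categories are presentable and $\sfe$-linear, as in \cite[Chapter 1]{GR}. Functors between them are continuous, except for those introduced as right adjoints. We write $\CHom$ and $\CEnd$ for complexes of maps between objects, and $\Hom$ and $\End$ for their $H^0$. Indexing is cohomological. A full subcategory is \emph{thick} if it is closed under shifts, cones and retracts.

\sssec{} \label{sss:tensor}

We abbreviate ``symmetric monoidal DG category'' to \emph{tensor category}, and likewise for functors. We use two standard facts, see \cite[Sects. 4.8.5 and 7.3.2]{Lu1}.

\medskip

First, if $B$ is a commutative algebra in $\bA$, a tensor functor $B\mod(\bA)\to \bA'$ amounts to a tensor functor $f:\bA\to \bA'$ and a map of commutative algebras $f(B)\to \one$. Second, the right adjoint of a symmetric monoidal functor is lax symmetric monoidal and satisfies the projection formula for dualizable objects, and the adjunction passes to algebras and to modules.

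\sssec{} \label{sss:G}

We fix an affine algebraic group $\sG$ of finite type over $\sfe$, with regular representation $\CO_\sG$. Let $\Rep(\sG)^{\on{fd}}$ be the abelian category of its finite-dimensional representations. We need the following standard facts.

\begin{itemize}
\item[(G1)] $\Rep(\sG)$ is the ind-completion of $D^b(\Rep(\sG)^{\on{fd}})$. Thus tensor functors out of $\Rep(\sG)$ are the same as $\sfe$-linear symmetric monoidal functors out of $\Rep(\sG)^{\on{fd}}$ that take short exact sequences to fiber sequences.

\item[(G2)] The forgetful functor identifies $\Vect$ with $\CO_\sG\mod(\Rep(\sG))$. The trivial representation has a finite injective resolution, so it lies in the thick subcategory generated by objects underlying $\CO_\sG$-modules.

\item[(G3)] There is a non-zero $V_0\in \Rep(\sG)^{\on{fd}}$ such that the thick subcategory generated by the $V_0^{\otimes n}$, $n\geq 0$, contains $\Rep(\sG)^{\on{fd}}$. (Take a faithful self-dual representation of the reductive quotient of $\sG$.)
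\end{itemize}

We fix such a $V_0$, together with a basis.

\section{The spectral decomposition theorem} \label{s:statement}

This section recalls the definitions, states the theorem, and turns it into the assertion that one tensor functor is an equivalence.

\ssec{Gentle Tannakian categories}

\sssec{}

Let $\bH$ be a tensor category with a t-structure and a conservative t-exact tensor functor $\omega:\bH\to \Vect$. Call $x\in \bH^\heartsuit$ \emph{finite} if $\omega(x)$ is finite-dimensional. Following \cite[Sect. 1.7]{AGKRRV}, $\bH$ is a \emph{gentle Tannakian category} if:

\begin{itemize}
\item $\bH$ is left-complete;
\item finite objects are compact and dualizable, and each object of $\bH^\heartsuit$ is the union of its finite subobjects;
\item the functor $\Gamma:=\CHom(\one,-)$ has finite cohomological amplitude, and its values on finite objects are finite-dimensional.
\end{itemize}

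\sssec{Example}

In any of the three contexts, let $\on{Lisse}(X)$ be the category of bounded complexes on $X$ whose cohomologies are local systems of finite rank. As in \cite[Sect. 0.5]{AGKRRV}, $\qLisse(X)$ is the left completion of its ind-completion, and $\omega$ is the fiber at a closed point. This category is gentle, because the cohomology of a local system is finite-dimensional and lives in degrees $[0,2]$.

\medskip

In \secref{ss:curves} we will check:

\begin{prop} \label{p:curves}
For every smooth connected curve $X$, the category $\qLisse(X)$ is compactly generated.
\end{prop}

\ssec{Statement of the result}

\sssec{}

For a connective commutative algebra $R$, give $R\mod\otimes \bH$ the t-structure for which the forgetful functor to $\bH$ is t-exact. Let $\CY$ be the prestack whose value on $S=\Spec(R)$ is the space of right t-exact tensor functors
$$\Rep(\sG)\to \QCoh(S)\otimes \bH.$$
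For $\bH=\qLisse(X)$, this is the definition of $\LocSys^{\on{restr}}_\sG(X)$.

\medskip

Suppose that $\bH$ is compactly generated. Then it is dualizable, so $-\otimes \bH$ commutes with limits, and we obtain a tautological tensor functor
\begin{equation} \label{e:taut}
\Rep(\sG)\to \QCoh(\CY)\otimes \bH.
\end{equation}

\sssec{}

Let $\fSet$ be the category of finite sets, and let $\End(\bC)$ be the monoidal category of endofunctors of a DG category $\bC$. An \emph{$\bH$-family of actions of $\Rep(\sG)$ on $\bC$} is a natural transformation
$$\Rep(\sG)^{\otimes I}\to \End(\bC)\otimes \bH^{\otimes I}, \quad I\in \fSet,$$
of functors with values in monoidal DG categories.

\medskip

A tensor functor $\Rep(\sG)\to \bA\otimes \bH$ gives a natural transformation
\begin{equation} \label{e:powers}
\Rep(\sG)^{\otimes I}\to \bA^{\otimes I}\otimes \bH^{\otimes I}\to \bA\otimes \bH^{\otimes I}.
\end{equation}
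Hence, by means of \eqref{e:taut}, an action of $\QCoh(\CY)$ on $\bC$ gives an $\bH$-family of actions.

\begin{mainthm} \label{t:main}
Let $\bH$ be a compactly generated gentle Tannakian category, for example $\qLisse(X)$ for a smooth connected curve $X$.

\smallskip

\noindent{\em(a)} For every tensor category $\bA$, composition with \eqref{e:taut} identifies the space of tensor functors $\QCoh(\CY)\to \bA$ with the space of tensor functors $\Rep(\sG)\to \bA\otimes \bH$.

\smallskip

\noindent{\em(b)} For every DG category $\bC$, the above map from the space of actions of $\QCoh(\CY)$ on $\bC$ to the space of $\bH$-families of actions of $\Rep(\sG)$ on $\bC$ is an isomorphism.
\end{mainthm}

For $X$ complete, points (a) and (b) are \cite[Theorems 8.3.7 and 8.1.4]{AGKRRV}, respectively.

\ssec{The universal category}

\begin{lem} \label{l:cohom}
Let $\bH$ be dualizable. There is a tensor category $\bD$ with a tensor functor $F_\bD:\Rep(\sG)\to \bD\otimes \bH$ for which both assertions of \thmref{t:main} hold with $\bD$ in place of $\QCoh(\CY)$.
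\end{lem}

\begin{proof}
Give $\on{Funct}(\fSet,\DGCat)$ the pointwise tensor product, and consider the lax symmetric monoidal functor
$$T:\DGCat\to \on{Funct}(\fSet,\DGCat), \quad T(\bC)(I)=\bC\otimes \bH^{\otimes I}.$$
Every object of the target is a colimit of objects $P_{I,\bC}:=\Maps(I,-)\otimes \bC$. Hence $T$ has a left adjoint $L$, with $L(P_{I,\bC})=\bC\otimes (\bH^\vee)^{\otimes I}$ by Yoneda. The unit object is $P_{\emptyset,\Vect}$, and
$$P_{I,\bC}\otimes P_{I',\bC'}\simeq P_{I\sqcup I',\bC\otimes \bC'}.$$
So the oplax monoidal structure on $L$ is strict on these objects, and therefore on all objects.

\medskip

It follows that $(L,T)$ induces adjunctions on associative and on commutative algebras. Let $\bD$ be the value of $L$ on the commutative algebra $I\mapsto \Rep(\sG)^{\otimes I}$. The associative adjunction is (b). The commutative one is (a), since $I\mapsto \Rep(\sG)^{\otimes I}$, as a functor to tensor categories, is the left Kan extension of its value on the one-element set. The transformation attached to a tensor functor by this Kan extension is \eqref{e:powers}.
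\end{proof}

\sssec{}

The functor \eqref{e:taut} is classified by a tensor functor
\begin{equation} \label{e:Phi}
\Phi:\bD\to \QCoh(\CY).
\end{equation}
Both points of \thmref{t:main} will follow once we show that $\Phi$ is an equivalence.

\section{Lisse sheaves as modules over an algebra} \label{s:modules}

Let $\bH$ be any gentle Tannakian category. In this section we realize it as a full subcategory of modules over the endomorphisms of a variant of $\omega$.

\ssec{Decomposing the fiber functor}

\sssec{}

Let $\Irr$ be the set of isomorphism classes of simple objects of $\bH^\heartsuit$, and let $\bH^f$ be the thick subcategory they generate. Its objects are compact and dualizable. The full subcategory $\bH_0:=\on{Ind}(\bH^f)$ of $\bH$ contains all bounded below objects, so $\bH$ is its left completion.

\medskip

Call a functor $\phi:\bH\to \Vect$ \emph{bounded} if it has finite cohomological amplitude. By the universal property of left completion (see \cite[Sect. C.3.6]{Lu2}), restriction to $\bH_0$ is fully faithful on bounded functors. By duality in $\bH^f$, functors $\bH_0\to \Vect$ are the same as objects of $\bH_0$. We obtain a fully faithful embedding $\phi\mapsto y_\phi$ of bounded functors into $\bH_0$, characterized by
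$$\CHom(c,y_\phi)\simeq \phi(c^\vee), \quad c\in \bH^f.$$

\sssec{}

For $W\in \Vect^\heartsuit$ and $y\in \bH_0$ we have
$$\CHom(y,y_\omega\otimes W)\simeq \CHom(\omega(y),W);$$
indeed, this holds for $y\in \bH^f$ and extends by colimits. Call an object $J$ \emph{injective} if it is a direct summand of some $y_\omega\otimes W$. Since $\omega$ is t-exact, the displayed formula shows that $J\in \bH^{\geq 0}$, that $H^0(J)$ is injective in $\bH^\heartsuit$, and that
\begin{equation} \label{e:inj}
\Hom(y,J)\simeq \Hom(H^0(y),H^0(J)), \quad y\in \bH_0.
\end{equation}

Every $x\in \bH^\heartsuit$ embeds into $H^0(y_\omega)\otimes \omega(x)$, and idempotents lift by \eqref{e:inj}. Hence each injective object of $\bH^\heartsuit$ is $H^0(J)$ for a unique $J$, up to isomorphism.

\medskip

For $h\in \Irr$, let $J_h$ correspond to the injective hull of $h$. By \eqref{e:inj}, the complex $\CHom(h',J_h)$ is $\sfe$ for $h'=h$ and is zero for all other $h'\in \Irr$.

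\sssec{}

An injective object of $\bH^\heartsuit$ is the injective hull of its socle, so $y_\omega\simeq \bigoplus_h J_h^{\oplus \dim \omega(h)}$. In terms of functors,
\begin{equation} \label{e:decomp}
\omega\simeq \underset{h\in \Irr}\bigoplus\, \phi_h^{\oplus \dim\omega(h)},
\end{equation}
where $y_{\phi_h}=J_{h^\vee}$. The functor $\phi_h$ is t-exact, sends $h$ to $\sfe$ and kills the other simple objects. We fix such a decomposition.

\medskip

For a finite subset $\Sigma\subset \Irr$, write $\omega=\omega_\Sigma\oplus \omega'_\Sigma$, where $\omega_\Sigma$ collects the terms with $h\in \Sigma$. Let $\epsilon_\Sigma\in \End(\omega)$ be the projector onto $\omega_\Sigma$.

\ssec{The embedding}

\sssec{}

Fix $\Sigma$, and set
$$\theta:=\omega_\Sigma\oplus (\omega'_\Sigma)^{\oplus {\mathbb N}}, \qquad \Lambda:=\CEnd(\theta), \qquad \Lambda^0:=H^0(\Lambda).$$
The infinite multiplicities are there because we assume no uniform bound on $\dim\Gamma(h)$ in terms of $\dim \omega(h)$.

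\medskip

The object $y_\theta$ is injective, so $\Lambda$ is connective by \eqref{e:inj}. The functor $\theta$ lifts to a t-exact functor
$$\iota:\bH\to \Lambda\mod.$$

\begin{lem} \label{l:thick}
For every compact $c\in \bH$, the functor $\phi=\CHom(c,-)$ lies in the thick subcategory generated by $\theta$.
\end{lem}

\begin{proof}
We first check that $\phi$ is bounded and takes finite-dimensional values on $\Irr$. This is clear if $c\in \bH^f$.

\medskip

A general $c$ is a retract of some $\tau^{\leq m}(c)$, which bounds $\phi$ on the left. If $\phi$ were unbounded on the right, there would be non-zero maps $c\to z_n$ with $z_n\in \bH^{\leq -n}$ for all $n$. Left-completeness gives $\prod z_n\simeq \bigoplus z_n$, so this would contradict compactness. Finally, $\tau^{\geq -n}(c)$ is a filtered colimit of objects of $\bH^f\cap \bH^{\geq -n}$, and by compactness of $c$ it is a retract of one of them. So all these truncations lie in $\bH^f$, which gives the finite-dimensionality.

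\medskip

Now set $y=y_\phi$. After a shift, the complexes $\CHom(h,y)$, $h\in \Irr$, are finite-dimensional and live in degrees $[0,d]$, with $d$ independent of $h$. In particular, $y\in \bH^{\geq 0}$. By \eqref{e:inj}, the embedding of $H^0(y)$ into its injective hull comes from a map
$$y\to J:=\underset{h\in \Irr}\bigoplus\, \Hom(h,y)\otimes J_h.$$
Its cone $y'$ satisfies $\CHom(h,y')\simeq (\tau^{\geq 1}\CHom(h,y))[1]$. So $y'$ has the same properties as $y$ with $d-1$ in place of $d$, and $y'=0$ if $d=0$.

\medskip

Each $J_h$ occurs in $J$ finitely many times. Each $J_h$ occurs in $y_\theta$, and all but finitely many occur infinitely often. Hence $J$ is a summand of a finite sum of copies of $y_\theta$, and we conclude by induction on $d$.
\end{proof}

\begin{prop} \label{p:embed}
The functor $\iota$ is fully faithful and sends compact objects to perfect modules. A module lies in its essential image as soon as all of its cohomologies do.
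\end{prop}

\begin{proof}
For $\phi=\theta$, the $\Lambda$-module $\CHom(\phi,\theta)$ is perfect, and the evaluation map
$$\phi(x)\to \CHom_\Lambda(\CHom(\phi,\theta),\iota(x)), \quad x\in \bH,$$
is an isomorphism. By \lemref{l:thick}, the same is true for $\phi=\CHom(c,-)$ with $c$ compact. In this case $\CHom(\phi,\theta)\simeq \iota(c)$ by Yoneda. Thus $\iota(c)$ is perfect, and
$$\CHom(c,x)\simeq \CHom_\Lambda(\iota(c),\iota(x)).$$

Taking colimits in $c$, we see that $\iota$ is fully faithful on $\bH_0$. Its image on $\bH_0$ is closed under colimits and extensions. Hence $\iota$ identifies $\bH^{\geq -n}$ with the category of modules in degrees $\geq -n$ whose cohomologies lie in $\iota(\bH^\heartsuit)$. Since $\bH$ and $\Lambda\mod$ are both left-complete, we conclude by passing to the limit over $n$.
\end{proof}

\ssec{A finite set of operators} \label{ss:operators}

\sssec{}

The algebra $\Lambda^0$ acts on $\iota(h)=\omega(h)$ for $h\in \Sigma$. By \eqref{e:decomp}, the map
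$$\Lambda^0\to \underset{h\in \Sigma}\prod\, \End(\omega(h))$$
is surjective. Let $\fn$ be its kernel.

\medskip

The left module $\Lambda^0/\fn$ is a finite sum of modules $\iota(h)$. So it is perfect over $\Lambda$, and hence finitely presented over $\Lambda^0$. Therefore \emph{$\fn$ is finitely generated as a left ideal}. We fix generators $a_1,\dots,a_n$.

\begin{lem} \label{l:words}
Let $M$ be a $\Lambda$-module whose cohomologies are killed by all words of some length $N$ in the $a_i$. Then $M$ lies in the essential image of $\iota$.
\end{lem}

\begin{proof}
Since $\fn$ is two-sided, $\fn^N=\sum_i \fn^{N-1}a_i$. By induction, $\fn^N$ is generated as a left ideal by the words of length $N$. So each $H^q(M)$ is a finite extension of $\Lambda^0/\fn$-modules, and these are direct sums of the $\iota(h)$, $h\in \Sigma$. Apply \propref{p:embed}.
\end{proof}

\sssec{} \label{sss:xi}

Let $\xi_i\in \End(\omega)$ be the composition
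$$\omega\to \omega_\Sigma\to \theta\overset{a_i}\longrightarrow \theta\to \omega_\Sigma\to \omega.$$
By a \emph{$\Sigma$-word} we mean a non-empty word in $\xi_1,\dots,\xi_n$.

\medskip

Each $\xi_i$ vanishes on $\omega(h)$ for \emph{every} $h\in \Irr$. Hence a $\Sigma$-word of length $N$ vanishes on $\omega(x)$ for every $x\in \bH^\heartsuit$ of length at most $N$.

\ssec{Proof of \propref{p:curves}} \label{ss:curves}

Let $\bH=\qLisse(X)$.

\sssec{}

If $X={\mathbb P}^1$, then $\bH^\heartsuit=\Vect^\heartsuit$. Taking $\Sigma=\Irr$, we get $\Lambda^0=\sfe$ from \eqref{e:inj}. So $\iota$ is an equivalence by \propref{p:embed}, and $\bH$ is compactly generated.

\sssec{}

Let $X$ be any other curve, and let $\pi$ be the Tannakian group of $(\bH^\heartsuit,\omega)$. We claim that $\Gamma(j)$ lives in degree $0$ for every injective object $j$ of the abelian category $\bH^\heartsuit$.

\medskip

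The group $H^1(\Gamma(j))=\on{Ext}^1_{\bH^\heartsuit}(\one,j)$ vanishes, and so does $H^2(\Gamma(j))$ if $X$ is affine. Suppose that $X$ is complete of positive genus. By Poincar\'e duality, $H^2(\Gamma(-))$ is the functor of $\pi$-coinvariants on $\bH^\heartsuit$. A non-zero class in $H^1(X,\sfe)$ gives a surjection $\pi\to {\mathbb G}_a$, so $\pi$ acts on $\sfe[z]$ by translations. As $j$ is a summand of $j\otimes \sfe[z]$, it suffices to show that $x\otimes \sfe[z]$ has no coinvariants for $x$ finite.

\medskip

In a finite type quotient of $\pi$ acting on both factors, choose an element $\gamma$ acting by $z\mapsto z+1$. The map $p(z)\mapsto \lambda p(z+1)-p(z)$ is surjective for every $\lambda\in \sfe$. Using a $\gamma$-stable flag in $\omega(x)$, we see that $\gamma-1$ is surjective on $\omega(x)\otimes \sfe[z]$. This proves the claim.

\sssec{}

Let $\CO_\pi\in \bH^\heartsuit$ be the regular representation. For $x\in \bH^\heartsuit$, the object $\CO_\pi\otimes x$ is injective in $\bH^\heartsuit$, so $\Gamma(\CO_\pi\otimes x)\simeq \omega(x)$. Since $\Gamma$ is bounded, it follows that
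$$H^q(\Gamma(\CO_\pi\otimes x))\simeq \omega(H^q(x)) \quad \text{for all } x\in \bH.$$
If $x$ is right orthogonal to $\bH^f$, the left-hand side vanishes, because $\CO_\pi$ is a filtered colimit of finite objects. Then $x=0$. So $\bH^f$ generates $\bH$. \qed

\section{Descent to a connective ring} \label{s:descent}

From now on $\bH$ is compactly generated. Let $\bA$ be an arbitrary tensor category. We give a criterion for a tensor functor $\Rep(\sG)\to \bA\otimes \bH$ to be defined over the connective commutative algebra
$$R:=\tau^{\leq 0}\CEnd(\one_\bA).$$

\ssec{Framed objects}

\sssec{}

For $\phi:\bH\to \Vect$ and $E\in \bA\otimes \bH$, we write $\phi(E)\in \bA$ for $(\Id\otimes \phi)(E)$.

\medskip

By \propref{p:embed}, the functor $\iota$ is fully faithful and has a continuous right adjoint. Hence
\begin{equation} \label{e:ff}
\Id\otimes \iota:\bA\otimes \bH\to \bA\otimes \Lambda\mod\simeq \Lambda\mod(\bA)
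\end{equation}
is fully faithful. As $\theta$ is a summand of $\omega^{\oplus{\mathbb N}}$, it follows that $\omega:\bA\otimes \bH\to \bA$ is conservative.

\sssec{}

A \emph{framed object} of rank $r$ is an object $E\in \bA\otimes \bH$ with an isomorphism $\omega(E)\simeq \one^{\oplus r}$. It defines a homomorphism of ordinary algebras
$$\rho:\End(\omega)\to \on{Mat}_r(H^0(R)).$$
We say that $E$ is \emph{$\Sigma$-nilpotent} if $\rho(\epsilon_\Sigma)=1$ and $\rho$ kills all $\Sigma$-words of some length.

\sssec{}

Let $\Psi:\bA\otimes \bH\to \bH$ be the right adjoint of $x\mapsto \one\otimes x$. Adjunction gives a map
$$\beta_E:\omega(\Psi(E))\to \CHom_\bA(\one,\omega(E)).$$
It need not be an isomorphism when $\one_\bA$ is not compact. However, we claim:

\begin{lem} \label{l:beta}
If $E$ is $\Sigma$-nilpotent for some $\Sigma$, then $\beta_E$ is an isomorphism.
\end{lem}

\begin{proof}
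The map $\beta_E$ is a direct summand of the analogous map for $\theta$, which is a map of $\Lambda$-modules
\begin{equation} \label{e:beta theta}
\iota(\Psi(E))\to M:=\CHom_\bA(\one,\theta(E)).
\end{equation}
Since \eqref{e:ff} is fully faithful, for $x\in \bH$ we have
$$\CHom(x,\Psi(E))\simeq \CHom(\one\otimes x,E)\simeq \CHom_\Lambda(\iota(x),M).$$
Thus \eqref{e:beta theta} induces an isomorphism on maps out of any $\iota(x)$. It remains to show that $M$ lies in the essential image of $\iota$.

\medskip

The condition $\rho(\epsilon_\Sigma)=1$ says that $\omega'_\Sigma(E)=0$. So $\theta(E)\simeq \omega(E)\simeq \one^{\oplus r}$, and $a_i$ acts on this object by $\rho(\xi_i)$. Hence all long words in the $a_i$ kill the cohomologies of $M$, and \lemref{l:words} applies.
\end{proof}

\ssec{Framed functors}

\sssec{}

A \emph{framed functor} over $\bA$ is a tensor functor $F:\Rep(\sG)\to \bA\otimes \bH$ with an isomorphism of tensor functors between $\omega\circ F$ and the composition $\Rep(\sG)\to \Vect\to \bA$. In this case $F(V_0)$ is a framed object.

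\medskip

Let $u:R\mod\to \bA$ be the tautological tensor functor. We also write $u$ for $u\otimes \Id_\bH$.

\begin{prop} \label{p:descent}
Let $F$ be a framed functor over $\bA$ such that $F(V_0)$ is $\Sigma$-nilpotent for some $\Sigma$. Then $F\simeq u\circ F_0$, as framed functors, for some framed functor $F_0$ over $R\mod$.
\end{prop}

\begin{proof}
\emph{Step 1.} The symmetric monoidal functors
$$u:(R\mod)^{\leq 0}\to \bA \quad \text{and} \quad u:(R\mod\otimes \bH)^{\leq 0}\to \bA\otimes \bH$$
have right adjoints, to be denoted $u_*$ and $\Psi_R$. On underlying objects of $\Vect$ and $\bH$, these are $\tau^{\leq 0}\CHom_\bA(\one,-)$ and $\tau^{\leq 0}\circ \Psi$. We have a map of lax symmetric monoidal functors
\begin{equation} \label{e:mate}
\omega\circ \Psi_R\to u_*\circ \omega,
\end{equation}
whose underlying map is $\tau^{\leq 0}(\beta)$. By the choice of $R$, the functors $u$ and $u_*$ are mutually inverse on finite sums of copies of the unit objects.

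\medskip

Suppose that $E$ is framed of rank $r$ and that $\beta_E$ is an isomorphism. Then $\omega(\Psi_R(E))\simeq R^{\oplus r}$. Moreover, the counit
\begin{equation} \label{e:counit}
u(\Psi_R(E))\to E
\end{equation}
is an isomorphism, since it becomes one after applying $\omega$.

\medskip

\emph{Step 2.} Conversely, let $E_0\in R\mod\otimes \bH$ be framed of rank $r$. We claim that $u(E_0)$ is $\Sigma'$-nilpotent for some $\Sigma'$.

\medskip

The objects $E_0$ and $u(E_0)$ define the same homomorphism $\rho$, and it describes the action of $\End(\omega)$ on $\omega(H^0(E_0))=H^0(R)^{\oplus r}$. The $r$ basis vectors lie in $\omega(x)$ for some finite subobject $x\subset H^0(E_0)$. Let $\Sigma'$ be the set of simple constituents of $x$. By \secref{sss:xi}, the basis vectors are killed by $1-\epsilon_{\Sigma'}$ and by all sufficiently long $\Sigma'$-words. This proves the claim.

\medskip

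\emph{Step 3.} By \lemref{l:beta} and Step 1, we have $F(V_0)\simeq u(E_0)$ with $E_0$ framed. Then $F(V_0^{\otimes n})\simeq u(E_0^{\otimes n})$, so $\beta$ is an isomorphism on these objects, by Step 2 and \lemref{l:beta}. The objects on which $\beta$ is an isomorphism form a thick subcategory. By (G3), it contains $F(V)$ for every $V\in \Rep(\sG)^{\on{fd}}$.

\medskip

\emph{Step 4.} Consider the lax symmetric monoidal functor
$$F_0:=\Psi_R\circ F:\Rep(\sG)^{\on{fd}}\to R\mod\otimes \bH.$$
By Step 3, the map \eqref{e:mate} and the framing of $F$ identify $\omega\circ F_0$ with $V\mapsto R\otimes V$, as lax symmetric monoidal functors. Since $\omega$ is conservative, $F_0$ is strictly monoidal and takes short exact sequences to fiber sequences. For the same reason the unit maps $R\otimes W\to F_0(W)$, for trivial representations $W$, are isomorphisms; this makes $F_0$ $\sfe$-linear.

\medskip

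By (G1), $F_0$ extends to a framed functor over $R\mod$. The counit \eqref{e:counit} gives an isomorphism $u\circ F_0\simeq F$, which respects the framings by construction.
\end{proof}

\section{Koszul algebras} \label{s:Koszul}

Let $\bA$ again be any tensor category. We now impose $\Sigma$-nilpotence by finitely many equations, and show that no object is lost as $\Sigma$ varies.

\ssec{Locally nilpotent scalars}

\sssec{}

For $t\in \End(\one)$, let $\one/t$ be its cone, and let $\one[t^{-1}]$ be the colimit of $\one\overset{t}\to \one\overset{t}\to \cdots$. We say that $t$ is \emph{locally nilpotent} if $\one[t^{-1}]=0$.

\medskip

For such $t$, tensoring with $\one/t$ is conservative. Indeed, if $b\otimes \one/t=0$, then $t$ is invertible on $b$, and so $b\simeq b\otimes \one[t^{-1}]=0$.

\begin{lem} \label{l:nilp} \hfill

\smallskip

\noindent{\em(a)} The locally nilpotent elements form a radical ideal in $\End(\one)$.

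\smallskip

\noindent{\em(b)} Let $Z$ be an $r\times r$ matrix over $\End(\one)$ such that the colimit of $\one^{\oplus r}\overset{Z}\to \one^{\oplus r}\overset{Z}\to\cdots$ vanishes. Then $\on{tr}(Z)$ is locally nilpotent.
\end{lem}

\begin{proof}
(a) Suppose that a power of $t$ lies in the ideal generated by locally nilpotent elements $s_1,\dots,s_l$. Since $s_i^2$ acts by zero on $\one/s_i$, the element $t$ acts nilpotently on $K=\bigotimes_i \one/s_i$. Hence $\one[t^{-1}]\otimes K=0$, and so $\one[t^{-1}]=0$.

\medskip

(b) Let $P$ be the polynomial ring on the entries of a generic $r\times r$ matrix. The entries of $Z$ define a tensor functor $v:P\mod\to \bA$. On the $P$-module $N=(P^{\oplus r})^{\otimes r}$, let $Z_i$ be the generic matrix acting in the $i$-th factor. These operators commute.

\medskip

By assumption, $v$ kills each $N[Z_i^{-1}]$, and hence all of its further localizations. The $Z_i$ generate the unit ideal once their sum is inverted. So $N[(Z_1+\dots+Z_r)^{-1}]$ is quasi-isomorphic to a finite \v{C}ech complex of such localizations, and $v$ kills it too.

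\medskip

Antisymmetrization commutes with $Z_1+\dots+Z_r$. On its image $\wedge^r(P^{\oplus r})\simeq P$, this sum acts as the trace. Passing to this direct summand, we obtain $\one[\on{tr}(Z)^{-1}]=0$.
\end{proof}

\ssec{The equations}

\sssec{} \label{sss:K}

Let $E\in \bA\otimes \bH$ be framed of rank $r\geq 1$, and let $\Sigma\subset \Irr$ be finite. Set
$$t_0:=1-\det\rho(\epsilon_\Sigma),$$
and let $t_1,\dots,t_m$ be the entries of the matrices $\rho(w)$, where $w$ runs over the finitely many $\Sigma$-words of length $r$. These elements define a map from a polynomial algebra to $\CEnd(\one)$. We form the commutative algebra
$$K_\Sigma:=\one\underset{\sfe[t_0,\dots,t_m]}\otimes \sfe.$$
Its underlying object is $\bigotimes_j \one/t_j$, which is dualizable.

\medskip

The $t_j$ vanish in $K_\Sigma\mod(\bA)$, and an idempotent matrix of determinant $1$ is the identity. Hence $E$ becomes $\Sigma$-nilpotent over $K_\Sigma\mod(\bA)$.

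\begin{prop} \label{p:cons}
If $b\in \bA$ satisfies $b\otimes K_\Sigma=0$ for all finite $\Sigma\subset \Irr$, then $b=0$.
\end{prop}

\begin{proof}
Fix $\Sigma$. We first show that $t_1,\dots,t_m$ are locally nilpotent.

\medskip

For a $\Sigma$-word $w$, the colimit of $\omega\overset{w}\to \omega\overset{w}\to \cdots$ is a t-exact functor $\bH\to \Vect$. By \secref{sss:xi} it kills $\bH^\heartsuit$, so it is zero. Applying it to $E$ and using \lemref{l:nilp}(b), we find that $\on{tr}\rho(w)$ is locally nilpotent.

\medskip

Let ${\mathfrak p}$ be a prime ideal of $\End(\one)$ containing all these traces. Over its residue field, the matrices $\rho(w)$ span a non-unital algebra on which the trace vanishes. As the characteristic is zero, this algebra consists of nilpotent matrices. By Engel's theorem it is strictly triangular in some basis, so any product of $r$ of its elements is zero. Thus $t_1,\dots,t_m\in {\mathfrak p}$.

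\medskip

So these elements lie in the radical of the ideal generated by the traces. By \lemref{l:nilp}(a), they are locally nilpotent. Therefore $b\otimes K_\Sigma=0$ implies $b\otimes \one/t_0=0$.

\medskip

The idempotent $1-t_0=\wedge^r\rho(\epsilon_\Sigma)$ cuts out the summand $\wedge^r(\omega_\Sigma(E))$ of $\wedge^r(\omega(E))\simeq \one$. Since $t_0$ vanishes on it, this object is also a summand of $\one/t_0$. Hence $b\otimes \wedge^r(\omega_\Sigma(E))=0$ for every $\Sigma$. Finally, $\omega$ is the filtered colimit of the $\omega_\Sigma$, and $\wedge^r$ preserves filtered colimits. So
$$b\simeq \underset{\Sigma}{\on{colim}}\,\, b\otimes \wedge^r(\omega_\Sigma(E))=0.$$
\end{proof}

\section{Proof of \thmref{t:main}} \label{s:proof}

We have to show that the functor $\Phi$ of \eqref{e:Phi} is an equivalence. We first do so after imposing the equations of \secref{sss:K}.

\ssec{The affine pieces}

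\sssec{}

Consider the commutative algebra $B:=\omega(F_\bD(\CO_\sG))$ in $\bD$, and set
$$\bD^\fr:=B\mod(\bD).$$
By (G2) and \secref{sss:tensor}, a framing of a tensor functor $F:\Rep(\sG)\to \bA\otimes \bH$ is the same as a map of commutative algebras $\omega(F(\CO_\sG))\to \one$. So tensor functors $\bD^\fr\to \bA$ classify framed functors over $\bA$.

\medskip

Let $K_\Sigma\in \bD^\fr$ be the Koszul algebra attached to the value of the universal framed functor on $V_0$. Let $B_\Sigma$ be the underlying commutative algebra in $\bD$. Set
$$\bD_\Sigma:=K_\Sigma\mod(\bD^\fr)\simeq B_\Sigma\mod(\bD), \qquad R_\Sigma:=\tau^{\leq 0}\CEnd(\one_{\bD_\Sigma}).$$
A tensor functor $\bD_\Sigma\to \bA$ is a framed functor over $\bA$, together with a path from each $t_j$ to $0$ in the space $\Maps_\bA(\one,\one)$.

\begin{prop} \label{p:affine}
The functor $u:R_\Sigma\mod\to \bD_\Sigma$ is an equivalence.
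\end{prop}

\begin{proof}
By \secref{sss:K} and \propref{p:descent}, the tautological framed functor over $\bD_\Sigma$ comes from one over $R_\Sigma\mod$. The tautological paths lift as well, because $u$ induces an isomorphism on the spaces $\Maps(\one,\one)$. We obtain a tensor functor $s:\bD_\Sigma\to R_\Sigma\mod$ with $u\circ s\simeq \Id$.

\medskip

It follows that $s$, and hence $s\circ u$, also induces an isomorphism on $\Maps(\one,\one)$. So $s\circ u$ is base change along an automorphism of $R_\Sigma$, and is an equivalence. Hence so is $u$.
\end{proof}

\begin{cor} \label{c:pieces}
The functor $\Phi$ induces an equivalence
$$B_\Sigma\mod(\bD)\to \Phi(B_\Sigma)\mod(\QCoh(\CY)).$$
\end{cor}

\begin{proof}
Let $F$ be a point of $\CY$ with values in an affine scheme $S$, and let $B_{\Sigma,S}$ be the pullback of $\Phi(B_\Sigma)$ to $S$. This algebra is connective, since it is obtained by iterated cones from $\omega(F(\CO_\sG))$, and $F$ is right t-exact.

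\medskip

Let $\CY_\Sigma$ be the prestack of pairs consisting of $F\in \CY(S)$ and a map of commutative algebras $B_{\Sigma,S}\to \CO_S$. Then $S\times_\CY \CY_\Sigma\simeq \Spec(B_{\Sigma,S})$. Passing to the limit over $S\to \CY$, we get
$$\Phi(B_\Sigma)\mod(\QCoh(\CY))\simeq \QCoh(\CY_\Sigma).$$

A framed functor over $\QCoh(S)$ is automatically right t-exact, because $\omega$ is t-exact and conservative. So $\CY_\Sigma(S)$ is the space of all tensor functors $\bD_\Sigma\to \QCoh(S)$. By \propref{p:affine}, this means that $\CY_\Sigma\simeq \Spec(R_\Sigma)$.

\medskip

Under these identifications, the functor in the statement is the functor $R_\Sigma\mod\to \QCoh(\CY_\Sigma)$ classified by the identity map of $\Spec(R_\Sigma)$. It is an equivalence.
\end{proof}

\ssec{End of the proof} \label{ss:end}

\sssec{} \label{sss:principle}

Let $f$ be a tensor functor, with a possibly discontinuous right adjoint. The objects on which the unit of the adjunction is an isomorphism form a thick subcategory, and similarly for the counit.

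\medskip

Suppose that $f$ induces an equivalence between $K$-modules and $f(K)$-modules for some commutative algebra $K$. The adjunction passes to modules, compatibly with the forgetful functors. Hence the unit is an isomorphism on every object underlying a $K$-module, and the counit on every object underlying an $f(K)$-module.

\sssec{Removing the equations}

Consider the functor
$$\Phi^\fr:\bD^\fr\to \Phi(B)\mod(\QCoh(\CY))$$
induced by $\Phi$. By \corref{c:pieces}, the observation in \secref{sss:principle} applies to it with $K=K_\Sigma$, for every $\Sigma$.

\medskip

Let $b$ be the cone of the unit of the adjunction on an object $d\in \bD^\fr$. Since $K_\Sigma$ is dualizable, the projection formula identifies $b\otimes K_\Sigma$ with the cone of the unit on $d\otimes K_\Sigma$. The latter object is a $K_\Sigma$-module, so $b\otimes K_\Sigma=0$. By \propref{p:cons}, $b=0$.

\medskip

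The same argument, with \propref{p:cons} applied in the target category, shows that the counit is an isomorphism. Thus $\Phi^\fr$ is an equivalence.

\sssec{Removing the framing}

We can now apply \secref{sss:principle} to $\Phi$ and $K=B$. By (G2), the unit object of $\bD$ lies in the thick subcategory generated by objects underlying $B$-modules. Tensoring with an arbitrary object, we see that this subcategory is all of $\bD$. The same holds for $\QCoh(\CY)$ and $\Phi(B)$.

\medskip

Hence the unit and the counit for $\Phi$ are isomorphisms on all objects, and $\Phi$ is an equivalence. By \lemref{l:cohom}, this proves \thmref{t:main}. \qed

\end{document}
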